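\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nib}[1]{\noindent{\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\GG}{\Gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\subn}{\subsetneq}
\newcommand{\es}{\emptyset}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\title{A short proof of the hypergraph blow-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Keevash's hypergraph blow-up lemma in
its general form, with marked edges, restricted positions and complex-indexed
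complexes. No embedding algorithm is needed. We take one uniformly random
homomorphism from a constant blow-up of the hypergraph to be embedded, read off
a list of images for each vertex, and apply Hall's theorem.
\end{abstract}

\section{Introduction}

The regularity method divides a dense graph into random-like pieces, in which
small subgraphs can be counted. To find spanning subgraphs in these pieces one
uses the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}.
Its original proof embeds vertices one at a time by a random greedy algorithm,
gives priority to vertices that are running out of room, and finishes by
matching a reserved `buffer'. R\"odl and Ruci\'nski \cite{RR} found a second
proof, by a sequence of random perfect matchings. The greedy approach has since
been adapted to sparse graphs \cite{ABHKP} and to spread distributions on
embeddings \cite{NP}.

For hypergraphs, Cooley, Fountoulakis, K\"uhn and Osthus \cite{CFKO} and (for
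$3$-graphs) Nagle, Olsen, R\"odl and Schacht \cite{NORS} embedded bounded degree
hypergraphs of small linear size. The spanning result is due to Keevash
\cite{K}; see \cite{KM} for applications to perfect matchings, and
\cite{ABDHS,H} for sparse analogues. The main obstacle comes from the regular
approximation lemma of R\"odl and Schacht \cite{RS}, which provides a very
regular complex only at the price of `marking' a proportion $\theta$ of its
edges as forbidden. Although $\theta$ is small, it is much larger than the
densities at the lower levels of the complex, so the marked edges cannot be
treated as an error term. Keevash's proof runs a random greedy algorithm with a
queue, and follows the regularity, density and marked proportion of every free
set throughout. It is the only proof of his general theorem that we know.

Here we prove that theorem, \cite[Theorem 6.12]{K}, without building the
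embedding in stages. To embed $H$ in $G$, replace each vertex of $H$ by $L$
copies, where $L$ is a large constant, and choose a uniformly random
homomorphism from the resulting complex to $G$ that avoids the marked edges.
Each vertex of $H$ now has a list of $L$ images, and \emph{every} choice from
these lists is a homomorphism from $H$. For a small independent set of buffer
vertices we enlarge the list to all images compatible with the lists of the
neighbours. It remains to find a system of distinct representatives, and we
verify Hall's condition by a union bound. All the probability estimates come
from one inequality, which says that adding a vertex multiplies the number of
homomorphisms by at least roughly the expected factor. The only result we quote
is Hall's theorem.

Several ingredients have earlier sources. The inequality just mentioned, and its
proof by induction, are modelled on the embedding theorem of \cite{CFKO}. We
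deal with marked edges within that induction by the counting form of the local
lemma, as in Rosenfeld \cite{Ro} and Wanless and Wood \cite{WW}. Our Lemma
\ref{upper} is an analogue of the bounds of Haeupler, Saha and Srinivasan
\cite{HSS} for the distribution given by the local lemma. The union bound for
short random lists goes back to Walkup \cite{Wa}, and is used for super-regular
pairs in \cite{PSSS}. The buffer is from \cite{KSS}, and our two lemmas on it
play the same roles as \cite[Lemmas 6.27 and 6.28]{K}. As far as we know, the
new point is to obtain the lists from a random homomorphism of a blow-up of $H$,
so that regularity and injectivity are handled separately.

The formal statement needs some definitions, so we defer it to Section
\ref{defs}. Section \ref{counting} contains the counting lemmas, which concern
only homomorphisms. In Section \ref{proof} we construct the lists, check Hall's
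condition, and close with some remarks.

\medskip

\nib{Notation.}
Let $[n]=\{1,\dots,n\}$. We write $x$ for $\{x\}$ where convenient, $1_A$ for
the indicator of $A$, and $a\pm b$ for a number within $b$ of $a$. A statement
with hypothesis $\alpha\ll\beta,\gamma$ is asserted for all positive $\alpha$
that are small enough in terms of $\beta$ and $\gamma$; longer hierarchies are
read from right to left. A \emph{complex} is a family of sets closed under
taking subsets. Two vertices are \emph{neighbours} if they are distinct and lie
in a common set, and distances refer to this relation. A complex has
\emph{maximum degree} at most $D$ if each vertex is in at most $D$ of its sets.
(Counting only maximal sets changes $D$ by a factor of at most $2^k$ when all
sets have size at most $k$.) Throughout, $k\ge2$.

\section{Regularity and super-regularity}\label{defs}

In this section we recall the setting of \cite[Section 6]{K} and state the
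blow-up lemma. On a first reading one may take $R$ below to be the family of
subsets of $[r]$ of size at most $k$, so that an $R$-indexed complex is just an
$r$-partite complex.

\begin{defn}
A \emph{multi-$k$-complex} $R$ on $[r]$ is a finite set of
\emph{multi-indices}, partially ordered by a relation $\sub$. Each multi-index
$I$ is a copy of a subset of $[r]$ of size $|I|\le k$, and the multi-indices
below $I$ consist of one copy of each subset of that set, ordered by inclusion.
We reserve the letter $i$ for copies of singletons, write $i\in I$ for
$i\sub I$, and write $I\sm i$ for the complement of $i$ below $I$. We say $R$
has maximum degree at most $D_R$ if each $i$ lies in at most $D_R$
multi-indices.

Let $V$ be the disjoint union of sets $V_i$, $i\in R$. Put
$V_I=\prod_{i\in I}V_i$, regard its elements $P$ as sets, and let $P_{I'}$
denote the projection of $P$ to $V_{I'}$. An \emph{$R$-indexed complex} $G$ on
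$V$ consists of disjoint parts $G_I\sub V_I$, defined for $I$ in some
down-closed subset of $R$, such that $P_{I'}\in G_{I'}$ whenever $P\in G_I$ and
$I'\sub I$.
\end{defn}

We write $G_{I^\le}$ and $G_{I^<}$ for the complexes formed by the parts
$G_{I'}$ with $I'\sub I$ and with $I'\subn I$ respectively. If $H$ is another
$R$-indexed complex and $S\in H_I$, we may use $S$ as a subscript in place of
$I$. Thus $G_S=G_I$, and $V_x$ is the part of $V$ corresponding to a vertex $x$
of $H$.

\begin{defn}
Let $G_I^*$ be the set of $P\in V_I$ with $P_{I'}\in G_{I'}$ for all non-empty
$I'\subn I$. The \emph{relative density} of $G_I$ is $d_I(G)=|G_I|/|G_I^*|$. We
say $G_I$ is \emph{$\eps$-regular} if
\[ |G_I\cap K_I^*|=(d_I(G)\pm\eps)|K_I^*| \]
for every subcomplex $K$ of $G_{I^<}$ with $|K_I^*|>\eps|G_I^*|$. A complex is
$\eps$-regular if all its defined parts are.
\end{defn}

Suppose $v\in V_i$. For $i\in I$, the \emph{neighbourhood} of $v$ in $G_I$ is
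$G_I(v)=\{P\in V_{I\sm i}:P\cup v\in G_I\}$. The sets $G_{I'}(v)$ with
$i\in I'\sub I$ are the parts of a complex $G_{I^\le}(v)$. For a down-closed set
$\mc I\sub R$ and any defined $G_I$, let $G_I^{\mc I_v}$ be the set of
$P\in G_I$ such that $P_{I'\sm i}\in G_{I'}(v)$ whenever $i\in I'\in\mc I$,
$I'\sm i\sub I$ and $G_{I'}$ is defined. These are the sets that remain usable
once some vertex has been sent to $v$, where $\mc I$ records which conditions
that vertex imposes.

\begin{defn}\label{super} {\bf (Super-regularity)}
Let $G$ be an $R$-indexed complex with $G_i=V_i$ for all $i\in R$, and let $M$
be a family of sets of size $k$ in $G$, called \emph{marked}. Write
$M_I=M\cap G_I$. We say $(G,M)$ is \emph{$(\eps,d_0,\theta)$-super-regular} if
the following hold for every defined $G_I$.
\begin{itemize}
\item[(S1)] $G_I$ is $\eps$-regular and $d_I(G)\ge d_0$.
\item[(S2)] For $i\in I$ and $v\in V_i$, the complex $G_{I^\le}(v)$ is
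$\eps$-regular with all relative densities at least $d_0$, and
$|M_I(v)|\le\theta|G_I(v)|$.
\item[(S3)] $|M_I\cap G_I^{\mc I_v}|\le\theta|G_I^{\mc I_v}|$ for every $v\in V$
and every down-closed $\mc I\sub R$ containing at most one copy of each subset
of $[r]$.
\end{itemize}
\end{defn}

\begin{theo}\label{blowup} {\bf (Hypergraph blow-up lemma)}
Suppose that
\begin{itemize}
\item[(i)] $1/n\ll 1/n_R,\eps$ and
$\eps\ll c\ll d_0\ll\theta\ll c',1/D_R,1/D,1/C,1/k$;
\item[(ii)] $R$ is a multi-$k$-complex of maximum degree at most $D_R$ with
$|R|\le n_R$;
\item[(iii)] $H$ and $G$ are $R$-indexed complexes on $X=\bigcup_{i\in R}X_i$
and $V=\bigcup_{i\in R}V_i$, where $n\le|X_i|=|V_i|=|G_i|\le Cn$ for $i\in R$,
$H$ has maximum degree at most $D$, and $G_I$ is defined whenever $H_I$ is;
\item[(iv)] $(G,M)$ is $(\eps,d_0,\theta)$-super-regular;
\item[(v)] $X_*\sub X$ satisfies $|X_*\cap X_i|\le c|X_i|$ for $i\in R$, and
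sets $\GG_S\sub G_S$ are defined for all $S$ in some subcomplex of $H$ with
vertices in $X_*$. For each such $S$, the sets $\GG_{S'}$, $S'\sub S$, form a
complex in which $\GG_S$ is $\eps$-regular with relative density
$d_S(\GG)>c'd_S(G)$.
\end{itemize}
Then there is a bijection $\psi:X\to V$ with $\psi(X_i)=V_i$ for $i\in R$, such
that every $S\in H$ has $\psi(S)\in G_S\sm M_S$, and $\psi(S)\in\GG_S$ when
$\GG_S$ is defined.
\end{theo}

\begin{rem}
This contains \cite[Theorem 6.12]{K}, whose hypotheses are slightly stronger.
There the hierarchy includes $\eps\ll\eps'\ll c\ll d_a\ll\theta\ll d$. The
complex $G$ is $\eps$-regular, with relative densities at least $d$ at level $k$
and at least $d_a$ below it, while neighbourhoods and the sets $\GG_S$ are
$\eps'$-regular. The part $G_{I'}(v)$ is required to have relative density
$(1\pm\eps')d_{I'\sm i}(G)d_{I'}(G)$. The bounds on $M$ in (S2) and (S3) are
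assumed, the latter for all down-closed $\mc I$, together with regularity and
density conditions on $G^{\mc I_v}$ that we do not need. So Theorem
\ref{blowup} applies with $\eps'$ in place of $\eps$ and $d_0=d_a^2/2$. The
$3$-graph blow-up lemma \cite[Theorem 4.1]{K} is a special case, with $k=3$ and
$X_*=\es$.
\end{rem}

We use regularity only in the following standard form.

\begin{lemma}\label{test} {\bf (Test functions)}
Suppose $G_I$ is $\eps$-regular, and for each $i\in I$ let $h_i:V_I\to[0,1]$ be
a function that does not depend on coordinate $i$. Then, averaging over $V_I$,
\[ \Big|\E\Big[(1_{G_I}-d_I(G))\,1_{G_I^*}\prod_{i\in I}h_i\Big]\Big|\le\eps. \]
\end{lemma}

\begin{proof}
If $|I|=1$ the left side is zero. Otherwise, since the expectation is linear in
each $h_i$, we may assume that these functions take values in $\{0,1\}$. Obtain
$K$ from $G_{I^<}$ by deleting from each $G_{I\sm i}$ the sets on which $h_i$
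vanishes. Then $1_{G_I^*}\prod_ih_i=1_{K_I^*}$. The bound is trivial if
$|K_I^*|\le\eps|G_I^*|$, and otherwise follows from regularity.
\end{proof}

\section{Counting homomorphisms}\label{counting}

We will count homomorphisms both in $G$ and after fixing the image of one
vertex. The following definition covers both situations. Marked edges will be
represented by penalties.

\begin{defn}\label{system}
Let $Y$ be a finite set, with a non-empty finite set $\Omega_y$ for each
$y\in Y$. Expectations $\E$ refer to a uniformly random
$\phi\in\prod_{y\in Y}\Omega_y$. A \emph{function on $A$} is a function of
$\phi$ that depends only on $\phi|_A$. A \emph{$(\Delta,d,\eps)$-system}
consists of
\begin{itemize}
\item[(i)] a family $J$ of non-empty subsets of $Y$ that contains all singletons
and is closed under taking non-empty subsets;
\item[(ii)] for each $S\in J$, a $\{0,1\}$-valued function $f_S$ on $S$ and a
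number $d_S\in[d,1]$, such that for all $[0,1]$-valued functions $h_y$ on
$S\sm y$, $y\in S$, we have
\begin{equation}\label{reg}
\Big|\E\Big[(f_S-d_S)\prod_{\es\ne S'\subn S}f_{S'}\prod_{y\in S}h_y\Big]\Big|
\le\eps;
\end{equation}
\item[(iii)] a finite list of \emph{penalties} $(A,b)$, where $A\sub Y$ and $b$
is a $[0,1]$-valued function on $A$.
\end{itemize}
The sets in $J$ and the sets of the penalties must have size at most $\Delta$,
and each vertex must lie in at most $\Delta$ sets of $J$ and at most $\Delta$
penalties.
\end{defn}

Condition (\ref{reg}) for $S$ is preserved if we replace any $f_{S'}$ with
$S'\subn S$ by a smaller $\{0,1\}$-valued function on $S'$, since the new
function can be absorbed into $h_y$ for some $y\in S\sm S'$. We refer to this as
\emph{heredity}.

For $U\sub Y$ define
\[ w_U=\prod_{S\in J,\,S\sub U}\frac{f_S}{d_S},\qquad
q_U=\prod_{(A,b):\,A\sub U}(1-b),\qquad W_U=w_Uq_U,\qquad Z(U)=\E W_U. \]
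Thus $Z(U)$ is a normalised count of homomorphisms on $U$, weighted by the
penalties. The \emph{cost} of a penalty $(A,b)$ is $\E[bw_A]$. Discarding the
factors that involve a set $A\sub U$ gives the crude bound
\begin{equation}\label{crude}
W_U\le d^{-\Delta|A|}\,W_{U\sm A}.
\end{equation}
For the rest of this section we fix a $(\Delta,d,\eps)$-system. Constants
implied by $O(\eps)$ depend only on $\Delta$ and $d$.

Our first lemma is a version of the dense counting lemma (see \cite{KRS}), with
the usual telescoping proof.

\begin{lemma}\label{local} {\bf (Local counting)}
Suppose $A\sub U\sub Y$ with $|U|\le\Delta^3$, and let $h$ and $h'$ be
$[0,1]$-valued functions on $A$ and $U\sm A$ respectively. Then
\[ \E[hh'w_U]=\E[hw_A]\,\E[h'w_{U\sm A}]+O(\eps)
\qquad\text{and}\qquad \E w_U=1+O(\eps). \]
\end{lemma}

\begin{proof}
Consider the sets $S\in J$ inside $U$ that meet both $A$ and $U\sm A$, from
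largest to smallest. We replace their factors $f_S/d_S$ in $hh'w_U$ by $1$, one
at a time. When we reach $S$, the factors $f_{S'}$ with $S'\subn S$ are all
still present. Moreover, each remaining factor other than $f_S$, including $h$
and $h'$, is independent of at least one coordinate in $S$. So we can fix the
coordinates outside $S$ and apply (\ref{reg}). As $U$ contains at most
$\Delta^4$ sets of $J$, the replacement changes the expectation by at most
$d^{-\Delta^4}\eps$. At the end we have $hw_A\cdot h'w_{U\sm A}$, a product of
two independent random variables. This gives the first estimate. The second
follows by removing one vertex at a time, as $\E w_{\{y\}}=1+O(\eps)$ by
(\ref{reg}).
\end{proof}

Next we allow $U$ to be large. Let $A^+$ be the union of all sets of $J$ that
meet $A$. Then $A\sub A^+$, and $|A^+|\le\Delta^3$ if $|A|\le\Delta$. The point
of the next lemma is that $d$ affects only the error term. This is what lets us
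handle penalties whose cost is much larger than $d$.

\begin{lemma}\label{decouple} {\bf (Decoupling)}
Suppose $A\sub U\sub Y$ with $|A|\le\Delta$. Let $h$ be a $[0,1]$-valued
function on $A$, and let $g$ be a non-negative function on $U\sm A^+$. Then
\[ \E[ghw_Uq_{U\sm A}]
=\E[hw_A]\,\E[gW_{U\sm A}]+O(\eps)\,\E[gW_{U\sm A^+}]. \]
\end{lemma}

\begin{proof}
Put $U_0=U\cap A^+$ and fix all coordinates outside $U_0$. Let $\xi$ be the
product of the factors $f_S/d_S$ for those $S\sub U$ meeting both $U_0$ and
$U\sm U_0$, and of the factors $1-b$ for those penalties inside $U\sm A$ that
meet $U_0$. None of these sets meets $A$, so $\xi$ is now a function on
$U_0\sm A$, with $0\le\xi\le d^{-\Delta^4}$. We have
\[ w_Uq_{U\sm A}=W_{U\sm A^+}\,\xi\,w_{U_0}\qquad\text{and}\qquad
W_{U\sm A}=W_{U\sm A^+}\,\xi\,w_{U_0\sm A}. \]
Apply Lemma \ref{local} to $U_0$ with $h'=d^{\Delta^4}\xi$. Then multiply by
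$d^{-\Delta^4}gW_{U\sm A^+}$, which is fixed, and average over the coordinates
outside $U_0$.
\end{proof}

Now we come to the main inequality.

\begin{lemma}\label{ratio} {\bf (Deleting vertices)}
Suppose $\eps\ll d\ll\sigma\ll\eta\ll1/\Delta$ and every penalty has cost at
most $\sigma$. Then $Z(U\sm A)\le e^{\eta|A|}Z(U)$ for all $A\sub U\sub Y$. In
particular, $Z(U\sm A)\le2Z(U)$ if $|A|\le\Delta^3$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. It is enough to show $Z(U)\ge e^{-\eta}Z(U')$, where
$U'=U\sm y$ for some $y\in U$. Summing over the at most $\Delta$ penalties
$(A,b)$ with $y\in A\sub U$, we have
\[ q_U\ge q_{U'}\Big(1-\sum b\Big)\ge q_{U'}-\sum b\,q_{U\sm A}. \]
By induction, deleting at most $\Delta^3$ vertices from $U'$ gives a set whose
value of $Z$ is at most $2Z(U')$. Hence Lemma \ref{decouple} with $g=1$, applied
first to $\{y\}$ with $h=1$ and then to $A$ with $h=b$, gives
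\[ \E[w_Uq_{U'}]=(1+O(\eps))Z(U')\qquad\text{and}\qquad
\E[bw_Uq_{U\sm A}]\le(2\sigma+O(\eps))Z(U'). \]
Therefore $Z(U)\ge(1-2\Delta\sigma-O(\eps))Z(U')\ge e^{-\eta}Z(U')$.
\end{proof}

When $Z(Y)>0$, let $\mu$ be the probability distribution on maps $\phi$ given by
$\E_\mu h=\E[hW_Y]/Z(Y)$. We need two upper bounds for $\mu$. The first is crude
but has no additive error, and the second is nearly sharp.

\begin{lemma}\label{upper} {\bf (Upper bounds)}
Assume the hypotheses of Lemma \ref{ratio}, and that $Z(Y)>0$.
\begin{itemize}
\item[(i)] If $h$ is a non-negative function on $A\sub Y$, then
$\E_\mu h\le(2d^{-\Delta})^{|A|}\,\E h$.
\item[(ii)] Suppose $A_1,\dots,A_s\sub Y$ have size at most $\Delta$, and no set
of $J$ meets two of them. Let $h_j$ be a $[0,1]$-valued function on $A_j$ with
$\E[h_jw_{A_j}]\le\alpha$, for $j\in[s]$. Then
$\E_\mu[h_1\cdots h_s]\le\beta^s$, where $\beta=e^{\eta\Delta}\alpha+O(\eps)$.
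\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{crude}) we have $\E[hW_Y]\le d^{-\Delta|A|}\,\E h\cdot Z(Y\sm A)$, so
(i) follows from Lemma \ref{ratio}.

For (ii), we show by induction on $j\ge0$ that
$\E[h_1\cdots h_jW_U]\le\beta^jZ(U)$ for every
$U\supseteq A_1\cup\dots\cup A_j$. Let $j\ge1$, $A=A_j$ and
$g=h_1\cdots h_{j-1}$. The sets $A_1,\dots,A_{j-1}$ lie in $U\sm A^+$, and
$q_U\le q_{U\sm A}$. Using Lemma \ref{decouple}, the induction hypothesis and
Lemma \ref{ratio} in turn, we obtain
\begin{align*}
\E[gh_jW_U]&\le\alpha\,\E[gW_{U\sm A}]+O(\eps)\,\E[gW_{U\sm A^+}]\\
&\le\beta^{j-1}\big(\alpha Z(U\sm A)+O(\eps)Z(U\sm A^+)\big)
\le\beta^jZ(U).\qedhere
\end{align*}
\end{proof}

\section{Proof of the blow-up lemma}\label{proof}

This section proves Theorem \ref{blowup}. The first subsection defines the
lists, the second gives two lemmas on the lists of buffer vertices, and the
third verifies Hall's condition. We choose three more parameters, with
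\[ \theta\ll\eta\ll1/L\ll\delta\ll c',1/D_R,1/D,1/C,1/k. \]
Here $\delta$ is the proportion of buffer vertices, the integer $L$ is the
number of copies of each vertex, and $\eta$ is the loss in Lemma \ref{ratio}. We
apply Section \ref{counting} with $\Delta=3kDL^k$, $d=c'd_0$ and
$\sigma=\sqrt\theta$. We may assume that $\{x\}\in H$ for all $x\in X$.

\subsection{The random lists}

Choose a \emph{buffer} $B\sub X$ with $|B\cap X_i|=\lceil\delta|X_i|\rceil$ for
$i\in R$, whose vertices are at distance at least $4$ from each other and from
$X_*$. This can be done greedily. Indeed, the vertices within distance $3$ of
$X_i$ lie in at most $(kD_R)^3$ parts. Each of these parts contains at most
$(2\delta+c)Cn$ vertices that are in $X_*$ or already chosen, and each such
vertex excludes at most $(kD)^3$ vertices. So fewer than $n$ vertices of $X_i$
are ever excluded.

Let $Y=X\times[L]$, with projection $\pi:Y\to X$, and put $\Omega_y=V_{\pi(y)}$.
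We call $(x,1),\dots,(x,L)$ the \emph{copies} of $x$. Let $J$ consist of the
non-empty $S\sub Y$ such that $\pi$ is injective on $S$ and $\pi(S)\in H$. Each
vertex lies in at most $DL^{k-1}$ of these sets. As a subscript of $G$, $M$,
$\GG$ or $V$, a set $S\in J$ stands for $\pi(S)$. Regarding a subset of $V_S$ as
an event for $\phi(S)$, we define
\[ (f_S,d_S)=\begin{cases}
(1_{\GG_S},\,d_S(\GG))&\text{if $\GG_S$ is defined,}\\
(1_{G_S},\,d_S(G))&\text{otherwise.}\end{cases} \]
Then (\ref{reg}) holds by Lemma \ref{test} and heredity. For each $E\in J$ of
size $k$ we impose the penalty $(E,1_{M_E})$. This defines a
$(\Delta,d,\eps)$-system $\mc S$.

Summing (S2) over $v$ gives $|M_E|\le\theta|G_E|$. So the cost of $(E,1_{M_E})$
is at most
\[ \frac{|M_E|}{|V_E|\prod_{\es\ne S\sub E}d_S}
\le\frac{\theta}{(c')^{2^k}}\cdot
\frac{|G_E|}{|V_E|\prod_{\es\ne S\sub E}d_S(G)}\le\sigma, \]
as the last fraction is $1+O(\eps)$ by Lemma \ref{local}, applied to the system
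defined in the same way without $\GG$. Since $Z(\es)=1$, Lemma \ref{ratio} gives
$Z(Y)>0$. The distribution $\mu$ is uniform on the maps $\phi$ that send every
$S\in J$ into $G_S\sm M_S$, and into $\GG_S$ when this is defined. We call these
maps \emph{valid}.

For $x\in B$, let $N_x$ be the set of all copies of neighbours of $x$, and note
that $|N_x|<\Delta$. Write $\bar x=(x,1)$ and $Sx=S\cup\{\bar x\}$, and let
$J(x)=\{S\in J:S\sub N_x,\ Sx\in J\}$. Given $\phi$, we define the \emph{list}
of a vertex $x\in X$ by
\[ \Lambda_x=\begin{cases}
\{\phi(x,1),\dots,\phi(x,L)\}&\text{if }x\notin B,\\
\{v\in V_x:\phi(S)\cup v\in G_{Sx}\sm M_{Sx}\text{ for all }S\in J(x)\}
&\text{if }x\in B.\end{cases} \]
For $x\in B$ the list depends only on $\phi|_{N_x}$. If $\phi$ is valid, then
every list $\Lambda_x$ contains the images of all copies of $x$.

\begin{lemma}\label{sdr}
If $\phi$ is valid, then any system of distinct representatives
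$\psi(x)\in\Lambda_x$, $x\in X$, satisfies the conclusion of Theorem
\ref{blowup}.
\end{lemma}

\begin{proof}
Since $\Lambda_x\sub V_x$ and $|X_i|=|V_i|$, the map $\psi$ is a bijection from
each $X_i$ to $V_i$. Let $S\in H$ be non-empty. If $S\cap B=\es$, then
$\psi(S)=\phi(S')$ for some $S'\in J$ with $\pi(S')=S$, and we use validity.
Otherwise $S$ contains exactly one buffer vertex $x$, and $\GG_S$ is undefined.
Either $S=\{x\}$, when there is nothing to check, or $\psi(S\sm x)=\phi(S')$ for
some $S'\in J(x)$ with $\pi(S')=S\sm x$. Then $\psi(S)\in G_S\sm M_S$ by the
definition of $\Lambda_x$.
\end{proof}

\subsection{The buffer}

Fix $i\in R$, and write $m=|X_i|$ and $B_i=B\cap X_i$. We use two consequences
of the choice of $B$. No set of $J$ meets two of the sets $N_x$, and no set of
$J$ that meets some $N_x$ contains a copy of a vertex of $X_*$.

First we show that a buffer list is unlikely to miss a set of linear size.

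\begin{lemma}\label{sets} {\bf (Large sets)}
Suppose $x\in B_i$ and $T\sub V_i$ with $|T|\ge cm$. Let $h$ be the indicator of
the event $\Lambda_x\cap T=\es$. Then $\E[hw_{N_x}]\le2\Delta\theta$.
\end{lemma}

\begin{proof}
Let $U=N_x\cup\{\bar x\}$ and $\tau=|T|/m$, and let $\chi$ be the indicator of
$\phi(\bar x)\in T$. Since $w_{\{\bar x\}}=1$, Lemma \ref{local} gives
\[ \E[\chi hw_U]=\tau\,\E[hw_{N_x}]+O(\eps). \]
If $\chi hw_U\ne0$, then $\phi(\bar x)\notin\Lambda_x$, although
$\phi(Sx)\in G_{Sx}$ for every $S\in J(x)$. So $\phi(E)\in M_E$ for one of the
at most $\Delta$ sets $E\in J$ of size $k$ that contain $\bar x$. For each such
$E$, the function $w_E$ is a constant multiple of $1_{G_E}$. By Lemma
\ref{local}, and (S2) summed over $v\in T$, we have
\[ \E[\chi1_{M_E}w_U]=\E[\chi1_{M_E}w_E]+O(\eps)
\le\theta\,\E[\chi w_E]+O(\eps)=\theta\tau+O(\eps). \]
Thus $\tau\,\E[hw_{N_x}]\le\Delta\theta\tau+O(\eps)$. The lemma follows, as
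$\tau\ge c$ and $\eps\ll c$.
\end{proof}

Next we show that every vertex of $V_i$ is likely to be in many lists. The idea
is that fixing the image of one vertex gives another system, so that Lemma
\ref{ratio} also provides a lower bound on probabilities.

\begin{lemma}\label{single} {\bf (Single vertices)}
For each $v\in V_i$, the $\mu$-probability that $v\in\Lambda_x$ for at most $cm$
vertices $x\in B_i$ is at most $e^{-\theta cm}$.
\end{lemma}

\begin{proof}
Write $B_i=\{x_1,\dots,x_\ell\}$, and let $h_j$ be the indicator of
$v\in\Lambda_{x_j}$. Let $\mc S_0=\mc S$, and obtain $\mc S_j$ from
$\mc S_{j-1}$ by adding the penalty $(N_{x_j},\theta h_j)$. Denote the weights
and counts in $\mc S_j$ by $W^j_U$ and $Z_j(U)$. Then
\begin{equation}\label{step}
Z_j(Y)=Z_{j-1}(Y)-\theta\,\E[h_jW^{j-1}_Y].
\end{equation}

\nib{Claim.} $\E[h_jW_Y^{j-1}]\ge pZ_{j-1}(Y)$, where
$p=\frac12d^{\Delta+\Delta^2}$.

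\smallskip

To prove this, put $x=x_j$ and modify $\mc S_{j-1}$ as follows. For each
$S\in J(x)$, replace $f_S$ by the indicator of $G_{Sx}(v)$, and $d_S$ by the
relative density of $G_{Sx}(v)$ in the neighbourhood complex of $v$. If
$|S|=k-1$, also add the penalty $(S,1_{M_{Sx}(v)})$. We use primes for the
resulting quantities.

Condition (\ref{reg}) holds for $S\in J(x)$ by (S2) and Lemma \ref{test}. It
holds for all other $S$ by heredity, since we have only decreased functions.
Each vertex is in at most $2DL^{k-1}+1$ penalties. So we have a
$(\Delta,d,\eps)$-system. To see that all costs are at most $\sigma$, first
note that a penalty $(E,1_{M_E})$ with $E\cap N_x=\es$ has the same cost as in
$\mc S$. Every other penalty $(A,b)$ satisfies $\E[bw'_A]\le\theta\,\E w'_A$,
which is at most $2\theta$ by Lemma \ref{local}. There are three kinds to check.
\begin{itemize}
\item For $(N_{x_{j'}},\theta h_{j'})$ with $j'<j$, we have $b\le\theta$.
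\item For $(S,1_{M_{Sx}(v)})$, the function $w'_S$ is a constant multiple of the
indicator of $G_{Sx}(v)$, and we apply (S2).
\item For $(E,1_{M_E})$ with $E\cap N_x\ne\es$, let $\mc I$ consist of the
multi-indices of all subsets of the sets $\pi(Sx)$ with $S\in J(x)$ and
$S\sub E$. As $\pi(E)$ and each $\pi(Sx)$ are $r$-partite, $\mc I$ contains at
most one copy of each subset of $[r]$. The function $w'_E$ is a constant
multiple of the indicator of $G_E^{\mc I_v}$, and we apply (S3).
\end{itemize}

If $W'_Y\ne0$ then $v\in\Lambda_x$. As $|J(x)|\le\Delta$, it follows that
$h_jW_Y^{j-1}\ge d^\Delta W'_Y$. Also, the two systems agree on $Y\sm N_x$.
Applying Lemma \ref{ratio} to the new system, and (\ref{crude}) to
$\mc S_{j-1}$, we get
\[ \E[h_jW_Y^{j-1}]\ge d^\Delta Z'(Y)\ge\tfrac12d^\Delta Z'(Y\sm N_x)
=\tfrac12d^\Delta Z_{j-1}(Y\sm N_x)\ge pZ_{j-1}(Y). \]
This proves the Claim.

By (\ref{step}) and the Claim,
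\[ \E_\mu\prod_{j=1}^\ell(1-\theta h_j)=\frac{Z_\ell(Y)}{Z_0(Y)}
\le(1-\theta p)^\ell\le e^{-\theta p\delta m}. \]
If $\sum_jh_j\le cm$, then the product is at least
$(1-\theta)^{cm}\ge e^{-2\theta cm}$. Since $c\ll d_0$ we have $3c\le p\delta$,
so Markov's inequality completes the proof.
\end{proof}

\subsection{Hall's condition}

Together with Lemma \ref{sdr}, the following result proves Theorem
\ref{blowup}.

\begin{theo}
If $\phi$ has distribution $\mu$, then the lists $\Lambda_x$, $x\in X$, have a
system of distinct representatives with probability at least $1-3n_R/n>0$.
\end{theo}

\begin{proof}
Fix $i\in R$ and let $m=|X_i|\ge n$. By Hall's theorem, if the lists of $X_i$
have no system of distinct representatives, then there are non-empty sets
$Q\sub X_i$ and $T\sub V_i$ with
\[ |Q|+|T|=m+1\qquad\text{and}\qquad
\Lambda_x\cap T=\es\ \text{ for all }x\in Q. \]
We call such a pair $(Q,T)$ an \emph{obstruction}. It suffices to show that each
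of the following three types occurs with probability at most $1/m$.

\begin{description}
\item[$|Q|\le(1-\delta/2)m$.]
Fix $Q$ and $T$, and put $s=|Q|$ and $\rho=s/m$. If they form an obstruction,
then all $Ls$ copies of vertices of $Q$ are mapped into $V_i\sm T$, which has
size less than $\rho m$. We show that this has probability at most
$\rho^{Ls/4}$.

If $\rho\le2c$, then Lemma \ref{upper}(i) gives the bound
$(2d^{-\Delta}\rho)^{Ls}\le\rho^{Ls/2}$, since $c\ll d_0$. If $\rho>2c$, then at
least $Ls/2$ of the copies come from $Q\sm X_*$. No set of $J$ contains two of
them, and each such copy $y$ has $w_{\{y\}}=1$. So Lemma \ref{upper}(ii) applies
to these singletons, with $\alpha=\rho$. As $2c<\rho\le1-\delta/2$, we have
$\beta=e^{\eta\Delta}\rho+O(\eps)\le\sqrt\rho$, which gives the required bound.

For a given $s$ there are $\binom ms\binom m{s-1}\le(e/\rho)^{2s}$ pairs
$(Q,T)$. Since $1/L\ll\delta$ we have $\rho^{L/4-3}\le e^{-3}$. So the total
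probability is at most
\[ \sum_s\big(e^2\rho^{L/4-2}\big)^s\le\sum_s(\rho/e)^s
\le\frac1m\sum_{s\ge1}se^{-s}<\frac1m. \]

\item[$|Q|>(1-\delta/2)m$ and $|T|>cm$.]
Here $Q$ contains at least $\delta m/2$ buffer vertices $x$. By Lemma
\ref{sets}, we can apply Lemma \ref{upper}(ii) to their sets $N_x$ with
$\alpha=2\Delta\theta$. Thus a given pair $(Q,T)$ is an obstruction with
probability at most $(5\Delta\theta)^{\delta m/2}$. There are at most $4^m$
pairs, so the total probability is at most
$4^m(5\Delta\theta)^{\delta m/2}\le2^{-m}$, since $\theta\ll\delta,1/\Delta$.

\item[$|T|\le cm$.]
A vertex $v\in T$ can only lie in the lists of vertices in $X_i\sm Q$, and there
are $|T|-1<cm$ of these. By Lemma \ref{single} and a union bound over
$v\in V_i$, this type has probability at most $me^{-\theta cm}\le1/m$.
\end{description}

Summing over the three types and over $i\in R$ gives the result.
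\end{proof}

\subsection{Concluding remarks}

The parameters $C$ and $D_R$ were used only to choose the buffer. So they can be
omitted from Theorem \ref{blowup} whenever a buffer of some fixed proportion
$\delta$ is given. Also, we needed only lower bounds on the densities of
neighbourhood complexes. For $k=2$ and $M=\es$, Definition \ref{super} therefore
asks just for regular pairs with a minimum degree condition, and we recover the
graph blow-up lemma of \cite{KSS} for parts of comparable size. The `black box'
form \cite[Theorem 6.32]{K} is deduced in \cite{K} from the blow-up lemma by
deleting atypical vertices, and we have nothing to add to that deduction.

Our argument does not supply an algorithm, as we have not shown how to sample
from $\mu$. It would be interesting to know whether this can be done
efficiently. Another question is whether the method extends to the sparse
settings of \cite{ABHKP,H}. There Lemma \ref{decouple} would need a replacement,
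since its error term is small only when $\eps$ is much smaller than the
densities.

\end{document}
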